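\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ed{{\rm d}}
\def\e{{\rm e}}
\def\w{\wedge}
\def\p{\partial}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\FF{\mathbb{F}}
\def\kk{\Bbbk}
\def\Kcal{\mathcal{K}}
\def\Rcal{\mathcal{R}}
\def\Mcal{\mathcal{M}}
\def\Qcal{\mathcal{Q}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}

\title[The Laplace cascade]{The termination problem for the Laplace cascade}
\author{Claude}
\date{Autonomous unpublished manuscript}

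\begin{document}

\begin{abstract}
Laplace's cascade method integrates a linear hyperbolic equation in the plane when one of its successive invariants vanishes, but it does not say when to stop trying. We show that termination of the cascade is decidable for all equations $z_{xy}+az_x+bz_y+cz=0$ with rational or algebraic coefficients. In the rational case, a Gauss--Bonnet formula gives an explicit bound on the number of steps. For linear equations of any order, we give an algorithm that decides whether there is a solution depending on an arbitrary function of $x$ and finitely many of its derivatives.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The cascade method of Laplace, which dates from 1773, applies to linear hyperbolic equations
\begin{equation}\label{LapEqn}
	z_{xy}+az_x+bz_y+cz=0,
\end{equation}
where $a,b,c$ are functions of $x,y$. Starting from the invariants $h=a_x+ab-c$ and $k=b_y+ab-c$, one forms the sequence
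\begin{equation}\label{Toda}
	h_{-1}=k,\qquad h_0=h,\qquad h_{j+1}=2h_j-h_{j-1}-(\ln h_j)_{xy}.
\end{equation}
The cascade \emph{terminates} if $h_n=0$ for some $n\ge 0$. When this happens, \eqref{LapEqn} is integrable by quadratures and has a nonzero solution
\begin{equation}\label{EulerSol}
	z=a_0(x,y)F(x)+a_1(x,y)F'(x)+\cdots+a_n(x,y)F^{(n)}(x),
\end{equation}
where $F$ is an arbitrary function. We call \eqref{EulerSol} an \emph{Euler solution}. Interchanging $h$ and $k$ gives the cascade in the opposite direction.

The method has no stopping rule. For example, the cascade of Euler's equation
\begin{equation}\label{EulerEqn}
	z_{xy}+\frac{\gamma}{(x-y)^2}\,z=0
\end{equation}
terminates at step $n$ exactly when $\gamma=n(n+1)$, so the degrees of the coefficients do not bound $n$. The \emph{termination problem} asks for an algorithm that decides whether the cascade of a given equation terminates. It is raised by Tsarev \cite{Tsa05, Tsa09}. In the work of Grigoriev and Schwarz on the decomposition of differential operators \cite{GS07, Sch12}, it appears as the problem of bounding the order of a `Laplace divisor'. As far as we know, it has remained open even for $a,b,c\in\QQ(x,y)$.

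Much is known about equations whose cascade does terminate. Darboux \cite{Dar} constructed all of them for each given $n$. For nonlinear equations, termination in both directions for the linearization characterizes Darboux integrability \cite{SZ95, AK97, JA97}; see \cite{AFV09} for the structure of such equations and \cite{ZS01, Sta23} for lists of them. These results either assume termination or test it one order at a time. On the algorithmic side, rational solutions of holonomic systems can be computed \cite{OTT01}, but a single equation in the plane is not holonomic.

Our approach starts from an idea of Hu \cite{Hu25}, who studied hyperbolic Monge--Amp\`ere systems for which the tensor $S_1$ of Bryant--Griffiths--Grossman \cite{BGG} vanishes. His `Case I' consists of equations \eqref{LapEqn} with $h=-k\ne 0$. He encodes their invariants in an \emph{associated geometry}: a surface with a net of curves and an area form, whose basic invariant is a curvature. We attach this geometry to every step of the cascade. Then \eqref{Toda} says that the second difference of the area forms is the curvature form, and on an algebraic surface curvature forms obey a Gauss--Bonnet formula.

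To state the first result, let $\Rcal_0$ be the space of those $g\in\CC(x,y)$ whose partial fraction expansion in $y$ has the form
\begin{equation}\label{R0}
	g=-\sum_\alpha \frac{m_\alpha\,\alpha'(x)}{(y-\alpha(x))^2},\qquad m_\alpha\in\CC,
\end{equation}
where the $\alpha$'s are non-constant algebraic functions. For such $g$, put $T(g)=\sum m_\alpha$. We prove the following in Section~\ref{RatSec}.
\begin{quote}
	\textbf{Theorem A.} \emph{Suppose that $a,b,c\in\CC(x,y)$ and $h_n=0$. Then
	\[
		(n+1)h-nk\in\Rcal_0.
	\]
	Unless both $h$ and $k$ lie in $\Rcal_0$, at most one $n$ satisfies this condition. If both lie in $\Rcal_0$, then $(n+1)T(h)-nT(k)$ is an integer, and
	\[
		n(n+1)\le (n+1)T(h)-nT(k);
	\]
	in particular, $n\le |T(h)|+|T(k)|$.}
\end{quote}
Thus, the partial fraction expansions of $h$ and $k$ tell how far the cascade must be run. This solves the termination problem for rational coefficients.

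In all statements about algorithms, the constants in the input are assumed to be algebraic numbers. Our second result allows algebraic coefficients and curved characteristics (see Propositions~\ref{GenericProp} and \ref{AlgProp} below).
\begin{quote}
	\textbf{Theorem B.} \emph{Let $L$ be a linear operator with principal part $p\,\p_x^2+q\,\p_x\p_y+r\,\p_y^2$, where $\Delta=q^2-4pr\not\equiv 0$. Termination of its cascade, in either direction, is decidable in each of the following cases.}
	\begin{enumerate}[(a)]
	\item \emph{The coefficients are algebraic functions, and one of the two families of characteristics consists of the level curves of an algebraic function.}
	\item \emph{The coefficients are rational, $p,q,r$ are polynomials of degree at most $d$, $\deg\Delta=2d$, and no component of the curve $\Delta=0$ is characteristic.}
	\end{enumerate}
\end{quote}
Case (a) includes every equation \eqref{LapEqn} with algebraic coefficients. Case (b) requires no knowledge of the characteristics, which may be transcendental. We do not settle the problem for all operators with two transcendental families; for those, Theorem~\ref{BoundThm} applies only when a certain intersection number is positive.

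Euler solutions of higher-order equations were studied by Le Roux \cite{LeR99}. Our last result concerns their existence, with no assumption on the order or on the multiplicities of the characteristics (see Theorem~\ref{EulerThm} below).
\begin{quote}
	\textbf{Theorem C.} \emph{There is an algorithm that decides whether a given linear homogeneous PDE in the plane, of any order and with algebraic coefficients, has a nonzero solution of the form \eqref{EulerSol}.}
\end{quote}
The algorithm also computes a largest subsystem that can be integrated by ordinary differential equations in $y$ (Theorem~\ref{DivisorThm}). By contrast, it is undecidable whether a family of equations \eqref{LapEqn} has a member whose cascade terminates (Proposition~\ref{FamilyProp}).

Two further ideas are borrowed. The summation in Section~\ref{BoundSec} is modelled on the Pl\"ucker formulas for associated curves; for doubly periodic operators, integrals of \eqref{Toda} were used by Novikov and Veselov \cite{NV97}. The use of indicial polynomials to bound poles and degrees is standard for ordinary and holonomic equations \cite{vdPS, OTT01}.

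\section{The Laplace invariants and their associated geometry}

Let $L$ be a second-order operator with algebraic coefficients and $\Delta\not\equiv0$. Let $\FF$ be a finite extension of $\CC(x,y)$ that contains the coefficients and $\sqrt\Delta$. Choose vector fields $X,Y$ over $\FF$ such that $L-XY$ has order at most one. Then there are unique expressions
\[
	L=(X+b_1)(Y+a_1)-g_0=(Y+a_2)(X+b_2)-g_{-1}
\]
with coefficients in $\FF$. Define $2$-forms $\Omega_0,\Omega_{-1}$ by $\Omega_j(X,Y)=g_j$.

Let $\xi$ and $\eta$ be local holomorphic first integrals of $Y$ and $X$, respectively. In the coordinates $(\xi,\eta)$, the equation $Lz=0$ takes the form \eqref{LapEqn}, and
\[
	\Omega_0=h\,\ed\xi\w\ed\eta,\qquad \Omega_{-1}=k\,\ed\xi\w\ed\eta .
\]
The cascade of $L$ is the sequence \eqref{Toda} in these coordinates. We will use the following classical facts.

\begin{theorem}[{\cite[Livre IV]{Dar}}]\label{DarbouxThm}
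	One has $h_n=0$ for some $n\ge0$ if and only if $Lz=0$ has a nonzero Euler solution with an arbitrary function of $\xi$. Passing to the adjoint of $L$ interchanges $h$ and $k$.
\end{theorem}

We now recall the geometry of \cite[Section 4.1]{Hu25}. Any $2$-form $\Omega\ne0$ over $\FF$ can be written as $\omega^1\w\omega^3$ with $\omega^1(Y)=\omega^3(X)=0$. There is a unique $1$-form $\phi$ over $\FF$ that satisfies the structure equations
\[
	\ed\omega^1=-\phi\w\omega^1,\qquad \ed\omega^3=\phi\w\omega^3 .
\]
Another factorization of $\Omega$ changes $\phi$ by a closed form.

\begin{definition}
	The $2$-form $\Kcal(\Omega)=\ed\phi$ is the \emph{curvature form} of $\Omega$.
\end{definition}

Taking $\omega^1=g\,\ed\xi$ and $\omega^3=\ed\eta$ gives $\phi=-(\ln g)_\eta\,\ed\eta$, so
\begin{equation}\label{CurvCoord}
	\Kcal(g\,\ed\xi\w\ed\eta)=-(\ln g)_{\xi\eta}\,\ed\xi\w\ed\eta .
\end{equation}
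Hence the forms $\Omega_j=h_j\,\ed\xi\w\ed\eta$ satisfy
\begin{equation}\label{FormToda}
	\Omega_{j+1}-2\Omega_j+\Omega_{j-1}=\Kcal(\Omega_j).
\end{equation}
In particular, they are defined over $\FF$ and can be computed without knowing $\xi$ and $\eta$.

\section{A Gauss--Bonnet formula}

Let $S$ be a normal projective surface with function field $\FF$. By a `curve' we mean an irreducible curve in $S$. Fix a Cartier divisor $H$ such that $H\cdot C\ge0$ for all curves $C$.

Near a general point of a curve $C$, the surface is smooth, and $\xi,\eta$ can be chosen holomorphic with $\ed\xi\neq0$ and $\ed\eta\ne0$. For a $2$-form $\Omega=g\,\ed\xi\w\ed\eta$ over $\FF$, put
\[
	\nu_C(\Omega)=\ord_C g,\qquad \tau_C=\ord_C(\ed\xi\w\ed\eta)\ge0 .
\]
These numbers do not depend on the choices made. For $\Omega\ne0$, they vanish for all but finitely many $C$. We call $C$ \emph{fixed} if $\xi$ or $\eta$ is constant on it, and \emph{moving} otherwise.

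\begin{lemma}\label{LocalLemma}
	If $C$ is fixed, then $\nu_C(\Kcal(\Omega))\ge-2\tau_C$ for all $\Omega\ne0$. If $C$ is moving, there is a $2$-form $\beta_C$ over $\FF$, with a pole along $C$, such that for all $\Omega\ne0$ the function $\Kcal(\Omega)/\beta_C$ restricts on $C$ to the constant $\nu_C(\Omega)$.
\end{lemma}
\begin{proof}
	Let $t$ be a local equation of $C$ at a general point, and write $g=t^\nu u$ with $u$ a unit.

	Suppose that $\xi$ is constant on $C$ and $\eta$ is not. Then $(\xi,\eta)$ are coordinates, and we may take $t=\xi$. Thus, $(\ln g)_{\xi\eta}=(\ln u)_{\xi\eta}$ is holomorphic. The same holds with $\xi$ and $\eta$ interchanged.

	Suppose that both are constant on $C$. Then $\p_\xi=t^{-\tau_C}V_1$ and $\p_\eta=t^{-\tau_C}V_2$, where $V_1,V_2$ are holomorphic vector fields tangent to $C$. The function $V_2\ln g$ is holomorphic, and $V_1$ does not raise the order of a pole along $C$. Hence $(\ln g)_{\xi\eta}=O(t^{-2\tau_C})$.

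	Finally, suppose that $C$ is moving. Replacing $\eta$ by a function of $\eta$, we can arrange that $\xi=\eta$ on $C$, and then choose $t$ so that $\xi-\eta=t^e$ with $e\ge1$. In the coordinates $(t,\eta)$, the fields $\p_\xi$ and $\p_\eta$ differ from $\pm e^{-1}t^{1-e}\p_t$ by holomorphic fields tangent to $C$. Since $\ln g=(\nu/e)\ln(\xi-\eta)+\ln u$, we obtain
	\[
		(\ln g)_{\xi\eta}=\frac{\nu}{e}\,t^{-2e}+O(t^{1-2e}).
	\]
	Choose $f\in\FF$ with $\ord_Cf=1$, and put $\beta_C=\Kcal(f\Omega)-\Kcal(\Omega)$. By \eqref{CurvCoord}, this form is independent of $\Omega$. Its leading term is $-e^{-1}t^{-2e}\ed\xi\w\ed\eta$, which has a pole of order $e+1$. The lemma follows.
\end{proof}

\begin{definition}
	Let $\Rcal$ be the vector space of $2$-forms $\Omega$ over $\FF$ that satisfy the following for each curve $C$ with $H\cdot C>0$:
	\begin{enumerate}[\qquad (i)]
		\item if $C$ is fixed, then $\nu_C(\Omega)\ge-2\tau_C$;
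		\item if $C$ is moving, then $\Omega/\beta_C$ restricts on $C$ to a finite constant $m_C(\Omega)$.
	\end{enumerate}
	Define a linear functional on $\Rcal$ by
	\[
		T(\Omega)=\sum_{C\text{ moving}}m_C(\Omega)\,H\cdot C .
	\]
\end{definition}

If $\Omega$ has no pole along $C$, then (i) holds, and (ii) holds with $m_C(\Omega)=0$. Thus, the sum is finite, and membership in $\Rcal$ is tested on the polar curves of $\Omega$ alone.

For $\Omega\ne0$, put
\begin{equation}\label{chi}
	\chi=-\sum_{C}\nu_C(\Omega)\,H\cdot C-2\sum_{C\text{ fixed}}\tau_C\,H\cdot C .
\end{equation}
Since principal divisors have zero intersection with $H$, the integer $\chi$ is independent of $\Omega$. Lemma~\ref{LocalLemma} says that $m_C(\Kcal(\Omega))=\nu_C(\Omega)$. Summing over the moving curves, we arrive at the following.

\begin{prop}\label{GBProp}
	For every $\Omega\ne0$, the curvature form $\Kcal(\Omega)$ lies in $\Rcal$, and
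	\[
		T(\Kcal(\Omega))=-\chi-Z(\Omega),\quad\mbox{where}\quad
		Z(\Omega)=\sum_{C\text{ \rm fixed}}(\nu_C(\Omega)+2\tau_C)\,H\cdot C .
	\]
	If $\Omega$ itself lies in $\Rcal$, then $Z(\Omega)$ is a non-negative integer.
\end{prop}

\section{The length of the cascade}\label{BoundSec}

Suppose that $\Omega_0,\ldots,\Omega_{n-1}$ are nonzero and $\Omega_n=0$. Multiplying \eqref{FormToda} by $n-j$ and summing over $j=0,\ldots,n-1$ gives
\begin{equation}\label{Summed}
	(n+1)\Omega_0-n\Omega_{-1}=-\sum_{j=0}^{n-1}(n-j)\,\Kcal(\Omega_j).
\end{equation}
By Proposition~\ref{GBProp}, the right-hand side lies in $\Rcal$. Two cases arise.

\subsection{Case I: $\Omega_0,\Omega_{-1}$ not both in $\Rcal$}
The vectors $(n+1,-n)$ for two different values of $n$ are linearly independent. Thus, the left-hand side of \eqref{Summed} lies in $\Rcal$ for at most one $n$. This value is found by imposing the linear conditions (i) and (ii) along the polar curves of $\Omega_0$ and $\Omega_{-1}$.

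\subsection{Case II: $\Omega_0,\Omega_{-1}\in\Rcal$}
By \eqref{FormToda}, all the $\Omega_j$ lie in $\Rcal$, so $Z(\Omega_j)\ge0$ for $0\le j<n$. Applying $T$ to \eqref{Summed} yields
\begin{equation}\label{Plucker}
	(n+1)T(\Omega_0)-nT(\Omega_{-1})=\chi\,\frac{n(n+1)}{2}+\sum_{j=0}^{n-1}(n-j)Z(\Omega_j).
\end{equation}

Combining the two cases, we have proved the following.

\begin{theorem}\label{BoundThm}
	Suppose that $\Omega_n=0$. In Case I, $n$ is the only number for which $(n+1)\Omega_0-n\Omega_{-1}\in\Rcal$. In Case II, if $\chi>0$, then
	\[
		n\le\frac{2}{\chi}\big(|T(\Omega_0)|+|T(\Omega_{-1})|\big).
	\]
	Hence, given $S$ and $H$ with $\chi>0$, termination of the cascade is decidable. The same holds in the opposite direction, with $\Omega_0$ and $\Omega_{-1}$ interchanged.
\end{theorem}

\subsection{Rational coefficients}\label{RatSec}
For \eqref{LapEqn} with rational coefficients, one takes $S=\PP^1\times\PP^1$ and lets $H$ be a line $x=\mathrm{const}$, which gives $\chi=2$. Here the Gauss--Bonnet formula can be checked directly.

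\begin{proof}[Proof of Theorem A]
	Factoring a nonzero $g\in\CC(x,y)$ as a function of $y$, we find
	\[
		-(\ln g)_{xy}=-\sum_\alpha\frac{\ord_\alpha(g)\,\alpha'(x)}{(y-\alpha(x))^2}.
	\]
	Thus, $-(\ln g)_{xy}\in\Rcal_0$, and $T(-(\ln g)_{xy})$ is the sum of the $\ord_\alpha(g)$ over the non-constant $\alpha$. If $g\in\Rcal_0$, then $g=O(y^{-2})$ at infinity, and $g$ has no pole at a constant $\alpha$. So this sum is an integer not exceeding $-2$. The arguments of Cases I and II now apply with $\Rcal_0$ in place of $\Rcal$ and $\chi=2$, and \eqref{Plucker} gives the stated inequality.
\end{proof}

\begin{example}
	For Euler's equation \eqref{EulerEqn}, we have $h=k=-\gamma/(x-y)^2$ and $T(h)=T(k)=\gamma$. Theorem A gives $n(n+1)\le\gamma$, so its inequality is attained for every $n$.
\end{example}

\begin{example}
	Hu's equations \cite[Theorem 4.3]{Hu25} have $h=-k=\e^{2f}$. Suppose that this function is rational. If $h_n=0$, then $n\ge1$, and Theorem A gives
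	\[
		h\in\Rcal_0,\qquad T(h)\ge\frac{n(n+1)}{2n+1}>0 .
	\]
	Equality is attained by a constant multiple of $(x-y)^{-2}$. Termination in the opposite direction requires $T(k)=-T(h)>0$. Thus, none of these equations is Darboux integrable.
\end{example}

\subsection{Polynomial principal parts}
The characteristics of $L$ are the curves on which the symmetric form $\sigma=p\,\ed y^2-q\,\ed x\,\ed y+r\,\ed x^2$ restricts to zero.

\begin{prop}\label{GenericProp}
	In case {\rm(b)} of Theorem B, termination is decidable in both directions.
\end{prop}
\begin{proof}
	Let $\pi:S\to\PP^2$ be the normalization of $\PP^2$ in $\FF=\CC(x,y,\sqrt\Delta)$, and let $H$ be the pull-back of a line. By Theorem~\ref{BoundThm}, it suffices to show that $\chi>0$. Factor $\sigma=\omega^1\omega^3$ over $\FF$, and evaluate \eqref{chi} on
	\[
		\Omega=\omega^1\w\omega^3=\pm\sqrt\Delta\,\ed x\w\ed y .
	\]
	If $\Omega=g\,\ed\xi\w\ed\eta$, then $\pi^*\sigma=g\,\ed\xi\,\ed\eta$. Thus, $\nu_C(\Omega)$ is the order of $\pi^*\sigma$ along $C$.

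	If $\pi(C)$ is an affine curve not contained in $\Delta=0$, then $\pi$ is unramified and $\sigma$ is nondegenerate at its general point, so $\nu_C(\Omega)=\tau_C=0$. If $\pi(C)$ is a component of $\Delta=0$, then $\pi^*\sigma$ has a nonzero restriction to $C$, so $C$ is moving and $\nu_C(\Omega)=0$. These curves contribute nothing to $\chi$.

	Now let $\pi(C)$ be the line at infinity. Since $\deg\Delta=2d$, the map $\pi$ is unramified along $C$, and $\Omega$ has a pole of order $d+3$ there. The form $\sigma$ has a pole of some order $l\le d+4$. Hence $\nu_C(\Omega)=-l$ and $\tau_C=l-d-3$. The coefficient of $H\cdot C$ in \eqref{chi} is therefore at least
	\[
		l-2\tau_C=2d+6-l\ge d+2>0. \qedhere
	\]
\end{proof}

\section{Equations of arbitrary order}

When $\chi\le0$, the identity \eqref{Plucker} does not bound $n$, because the fixed zeros of the $\Omega_j$ are not under control. In this section, we still work along a general characteristic $x=\mathrm{const}$, but we study the poles of the Euler solution itself. This applies to equations of any order.

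Let $\kk$ be the algebraic closure of $\QQ(x)$, and put
\[
	K=\kk(y),\qquad D=K[\p_x,\p_y],\qquad D_y=K[\p_y].
\]
By a \emph{system} we mean a finitely presented left $D$-module $\Mcal$ whose generators $z_1,\ldots,z_m$ are all annihilated by some nonzero $L\in D$. The generators are the unknowns, and the relations are the equations. Submodules and quotients of systems are systems. Such an $L$, as well as presentations of kernels, can be computed with Gr\"obner bases. An \emph{Euler solution} of $\Mcal$ is a solution in which every $z_l$ has the form \eqref{EulerSol}, with the same $F$ and with coefficients holomorphic near a general point.

We need two facts about ordinary differential equations over $K$.
\begin{enumerate}[\quad (F1)]
	\item There is an algorithm that factors an element of $D_y$ into irreducible operators \cite[Chapter 4]{vdPS}.
	\item Let $N$ be a $D_y$-module of finite dimension over $K$, and let $\alpha\in\kk\cup\{\infty\}$. For a suitable $e\ge1$, put $t^e=y-\alpha$ (or $t^e=1/y$ if $\alpha=\infty$) and $\theta=t\p_t$. Then $\widehat N=\kk((t))\otimes_KN$ is uniquely a direct sum of submodules $N_\psi$, indexed by distinct $\psi\in t^{-1}\kk[t^{-1}]$, each with a basis $v_\psi$, written as a column, such that
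	\[
		\theta v_\psi=(\theta(\psi)+A_\psi)\,v_\psi
	\]
	for a matrix $A_\psi$ over $\kk$. One can compute $e$, the $\psi$ and $A_\psi$, and any number of terms of the $v_\psi$ \cite[Chapter 3]{vdPS}.
\end{enumerate}

\subsection{Induced modules}
For a $D_y$-module $N$ of finite dimension over $K$, put
\[
	\Ind N=D\otimes_{D_y}N=\bigoplus_{i\ge0}\p_x^i\otimes N .
\]
This is the ordinary system $N$ with $x$ regarded as a parameter. The \emph{order} of an element $\sum\p_x^i\otimes g_i$ is the largest $i$ with $g_i\ne0$. Write
\[
	L=\sum_{j=0}^r\p_x^j\,L_j,\qquad L_j\in D_y,\quad L_r\ne0 .
\]
If $L$ annihilates $\sum\p_x^i\otimes g_i$, then the coefficient of $\p_x^{r+i}$ gives an equation
\begin{equation}\label{Transport}
	L_r\,g_i=\sum_{i'>i}L_{ii'}\,g_{i'},
\end{equation}
where the $L_{ii'}$ are integer combinations of the $L_j$ and their $x$-derivatives.

\begin{lemma}\label{IndLemma}
	The system $\Mcal$ has a nonzero Euler solution if and only if $\Hom_D(\Mcal,\Ind N)\ne0$ for one of the composition factors $N$ of $D_y/D_yL_r$.
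\end{lemma}
\begin{proof}
	Expressions of the form \eqref{EulerSol} can be rewritten as $z_l=\sum_{i=0}^n\p_x^i(b_{li}F)$. For each equation $\sum_lE_lz_l=0$ of the system, write $E_l\,\p_x^i=\sum_j\p_x^jE_{lij}$ with $E_{lij}\in D_y$. The equation holds for all $F$ if and only if
	\begin{equation}\label{Pn}
		\sum_{l,i}E_{lij}\,b_{li}=0\quad\mbox{for all } j.
	\end{equation}
	Let $P_n$ be the $D_y$-module with generators $b_{li}$ and relations \eqref{Pn}. If $P_n=0$, then \eqref{Pn} has only the zero solution. If $P_n\ne0$, then it has a simple quotient $N$. This quotient is finite-dimensional over $K$, so it has nonzero holomorphic solutions. Thus, a nonzero Euler solution exists exactly when some $P_n$ maps onto a simple module $N$.

	For elements $b_{li}\in N$, the same equations \eqref{Pn} say that $z_l\mapsto\sum_i\p_x^i\otimes b_{li}$ defines a homomorphism $\Mcal\to\Ind N$. If this map is nonzero, then by \eqref{Transport} some nonzero element of $N$ is annihilated by $L_r$. A simple $N$ is then a quotient of $D_y/D_yL_r$.
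\end{proof}

By (F1), the finitely many modules $N$ in the lemma can be computed. From now on, we fix one of them, together with a basis that identifies it with $K^d$.

\subsection{Bounds on the poles}
Let $\Sigma\subset\kk\cup\{\infty\}$ be the finite set consisting of $\infty$, the poles of the matrix of $\p_y$ on $N$, the poles of the coefficients of $L$, and the zeros of the leading coefficient of $L_r$.

Take $\alpha\in\Sigma$, with the notation of (F2). Let $\delta$ be the derivation of $\kk((t))$ that applies $\ed/\ed x$ to each coefficient. Then $\p_x=\delta-\alpha'\p_y$, where $\alpha'=0$ if $\alpha=\infty$. Thus, $D$ is a subring of $\widehat D=\kk((t))[\delta,\theta]$. For each $\psi$, put
\[
	\delta_\psi=\delta-\delta(\psi),\qquad \theta_\psi=\theta-\theta(\psi).
\]
These operators generate $\widehat D$ over $\kk((t))$ and satisfy the same commutation relations as $\delta,\theta$. Hence
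\begin{equation}\label{LocalInd}
	\Ind N\subset\widehat D\otimes_{\kk((t))[\theta]}\widehat N=\bigoplus_\psi\bigoplus_{i\ge0}\delta_\psi^i\otimes N_\psi ,
\end{equation}
and each $\psi$-summand is a $\widehat D$-submodule.

For each $\psi$, expand $L$ in powers of $t$, written on the left:
\[
	L=t^{j_0}\big(c_\psi(\theta_\psi)\,\delta_\psi^{\,i_0}+\mbox{lower powers of }\delta_\psi\big)+\mbox{higher powers of }t,
\]
where $c_\psi$ is a nonzero polynomial over $\kk$. The \emph{indicial equation}
\begin{equation}\label{Indicial}
	\det c_\psi(\nu+A_\psi)=0
\end{equation}
has finitely many integer roots $\nu$. Let $\Gamma_\psi$ be the projection of $t^{-M}\kk[[t]]^d\subset\widehat N$ to $N_\psi$. We choose $M\ge0$ so large that, for each $\psi$, the lattice $\Gamma_\psi$ contains the entries of $t^\nu v_\psi$ for all integer roots $\nu$ of \eqref{Indicial}. Put
\[
	\Lambda_\alpha=\bigoplus_\psi\bigoplus_{i\ge0}\delta_\psi^i\otimes\Gamma_\psi .
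\]
This space contains $1\otimes\kk[[t]]^d$. By the uniqueness in (F2), it is invariant under the Galois group of $\kk((t))$ over $\kk((t^e))$.

\begin{definition}
	Let $W$ be the set of elements $\sum\p_x^i\otimes g_i$ of $\Ind N$ that lie in $\Lambda_\alpha$ for all $\alpha\in\Sigma$ and whose coefficients $g_i$ have no poles outside $\Sigma$.
\end{definition}

\begin{lemma}\label{PoleLemma}
	If $w\in\Ind N$ and $Lw=0$, then $w\in W$.
\end{lemma}
\begin{proof}
	If $g\in N$ has a pole at a point outside $\Sigma$, then so does $L_rg$. By \eqref{Transport} and descending induction on $i$, the coefficients of $w$ have no poles outside $\Sigma$.

	Now take $\alpha\in\Sigma$. A nonzero $\psi$-component of $w$ in \eqref{LocalInd} is annihilated by $L$. Write it as
	\[
		\sum_{j\ge\nu}t^j\rho_j\otimes v_\psi,\qquad \rho_\nu\ne0,
	\]
	where the $\rho_j$ are row vectors over $\kk[\delta_\psi]$ of bounded degree. By (F2),
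	\[
		\theta_\psi\,(t^j\rho\otimes v_\psi)=t^j\rho\,(j+A_\psi)\otimes v_\psi .
	\]
	Let $\lambda$ be the leading coefficient of $\rho_\nu$ with respect to $\delta_\psi$; it is a nonzero row vector over $\kk$. Apply $L$, take the coefficient of $t^{j_0+\nu}$, and in it take the coefficient of $\delta_\psi^{\,i_0+\deg\rho_\nu}$. The result is $\lambda\,c_\psi(\nu+A_\psi)=0$. Thus, $\nu$ is a root of \eqref{Indicial}, and the component lies in $\Lambda_\alpha$.
\end{proof}

\subsection{The algorithm}
The space $W$ is infinite-dimensional, but it can be identified with a space of polynomial vectors. Let $\kk$ act on $\Ind N$ through the factor $N$. This action commutes with that of $D$, and it makes $W$ a vector space over $\kk$. Define a $\kk$-linear operator $s$ by
\[
	s(P\otimes g)=(Px-xP)\otimes g\qquad (P\in D,\ g\in N).
\]
The same formula defines $s$ on the larger module in \eqref{LocalInd}. Since $[\p_x,x]=[\delta_\psi,x]=1$, we have
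\begin{equation}\label{sAction}
	s(\p_x^i\otimes g)=i\,\p_x^{i-1}\otimes g,\qquad s(\delta_\psi^i\otimes g)=i\,\delta_\psi^{i-1}\otimes g .
\end{equation}
In particular, the elements of order at most $n$ form the kernel of $s^{n+1}$.

\begin{lemma}\label{WLemma}
	There is a computable isomorphism $W\cong\kk[\zeta]^{\ell}$, for some finite $\ell$, under which $s$ becomes $\ed/\ed\zeta$.
\end{lemma}
\begin{proof}
	The coefficients of an element of $W$ of order at most $n$ have poles only in $\Sigma$, and the orders of these poles have a computable bound. For rational coefficients with such poles, membership in the $\Lambda_\alpha$ amounts to finitely many linear conditions, which involve finitely many terms of the $v_\psi$. Thus, $W\cap\ker s^{n+1}$ is finite-dimensional and computable.

	By \eqref{sAction}, $s$ maps each $\Lambda_\alpha$ onto itself and $W$ into itself. We claim that $s(W)=W$. Given $w\in W$, choose $\tilde w\in\Ind N$, without poles outside $\Sigma$, such that $s\tilde w=w$. For each $\alpha\in\Sigma$, choose $w_\alpha\in\Lambda_\alpha$ with $sw_\alpha=w$. By averaging, we may take $w_\alpha$ to be Galois invariant. Then $\tilde w-w_\alpha$ is an invariant element of $\ker s=\widehat N$, that is, a vector of Laurent series in $y-\alpha$ (or in $1/y$). Let $g\in K^d$ be the sum of the principal parts of these vectors over $\alpha\in\Sigma$. Then
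	\[
		\tilde w-1\otimes g-w_\alpha\in1\otimes\kk[[t]]^d\subset\Lambda_\alpha
	\]
	for each $\alpha\in\Sigma$. So $\tilde w-1\otimes g$ lies in $W$ and is mapped to $w$ by $s$, which proves the claim.

	Now take a basis $w_{1,0},\ldots,w_{\ell,0}$ of $W\cap\ker s$, and choose successively $w_{l,i}\in W$ with $sw_{l,i}=i\,w_{l,i-1}$. Since every element is annihilated by a power of $s$, the $w_{l,i}$ form a basis of $W$. Send $w_{l,i}$ to $\zeta^i$ times the $l$-th unit vector.
\end{proof}

The last ingredient is the following lemma, whose proof is given in Appendix~\ref{Apdx}.

\begin{lemma}\label{KernelLemma}
	Let $s=\ed/\ed\zeta$. Let $E$ be a computable matrix, with finitely many columns and countably many rows, whose entries are $\kk$-linear endomorphisms of $\kk[\zeta]$ annihilated by a given power of $\ad s$. Suppose that the kernel of $E$ on vectors of degree at most $n$ can be computed for each $n$. Then one can either find a nonzero element of $\ker E$ or certify that there is none.
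\end{lemma}

\begin{theorem}\label{EulerThm}
	There is an algorithm that decides whether a system $\Mcal$ has a nonzero Euler solution and, if it does, produces a nonzero homomorphism $\Mcal\to\Ind N$. The existence of a nonzero Euler solution is also decidable for systems with algebraic coefficients.
\end{theorem}
\begin{proof}
	By Lemma~\ref{IndLemma}, it suffices to treat one module $N$ at a time. Suppose that $\Mcal$ has $m$ generators and $m'$ relations. By Lemma~\ref{PoleLemma}, $\Hom_D(\Mcal,\Ind N)$ is the kernel of the $\kk$-linear map
	\[
		E:W^m\to(\Ind N)^{m'}
	\]
	given by the relations. Its kernel on elements of bounded order is computed by linear algebra.

	Identify $W$ with $\kk[\zeta]^\ell$ by Lemma~\ref{WLemma}. Identify $\Ind N$ with $N[\zeta]$ by $\p_x^i\otimes g\mapsto g\zeta^i$, and use the countable $\kk$-basis of $N$ given by partial fractions. Then $E$ becomes a matrix of endomorphisms of $\kk[\zeta]$, and $s$ acts as $\ed/\ed\zeta$ on both sides. For $P\in D$ acting on $\Ind N$, we have $[s,P]=[P,x]$, which has lower order in $\p_x$ than $P$. Thus, a known power of $\ad s$ annihilates all entries of $E$, and Lemma~\ref{KernelLemma} applies.

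	Now suppose that the coefficients lie in a finite extension $K'$ of $K$. By restriction of scalars, the given $K'[\p_x,\p_y]$-module is a system over $D$. Near a general point, this system is the direct sum of the conjugates of the given one. The conditions $P_n\ne0$ from the proof of Lemma~\ref{IndLemma} are invariant under conjugation. So the direct sum has a nonzero Euler solution if and only if the given system does.
\end{proof}

This proves Theorem C. The remaining part of Theorem B follows from it.

\begin{prop}\label{AlgProp}
	In case {\rm(a)} of Theorem B, termination is decidable in both directions.
\end{prop}
\begin{proof}
	Label the two families so that $\xi$ can be taken to be algebraic. If such a $\xi$ is not given, it can be found by enumeration. Take $\xi$ as the first coordinate and one of $x,y$ as the second; the coefficients of $L$ remain algebraic. By Theorem~\ref{DarbouxThm}, it suffices to apply Theorem~\ref{EulerThm} to $L$ and to its adjoint.
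\end{proof}

\subsection{Laplace divisors}
For a system $\Mcal$, the derivatives of the generators of order at most $n$ span a $K$-vector space of dimension $\mu(\Mcal)\,n+\mathrm{const}$ for large $n$. The integer $\mu(\Mcal)$ counts the arbitrary functions of one variable in the general solution. It is additive in exact sequences, and it vanishes exactly when $\dim_K\Mcal<\infty$.

Call a system \emph{ordinary} if each of its elements is annihilated by a nonzero element of $D_y$. The modules $\Ind N$ are ordinary, and so are submodules, quotients and extensions of ordinary systems. The ordinary quotients of $D/DL$ correspond to the left ideals that contain $L$ and a nonzero operator in $\p_y$ alone. The Laplace divisors of \cite{GS07, Sch12} are ideals of this kind, up to interchanging $x$ and $y$.

\begin{lemma}\label{OrdLemma}
	An ordinary system $\Qcal$ with $\mu=\mu(\Qcal)>0$ has a nonzero Euler solution.
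\end{lemma}
\begin{proof}
	Let $Q_0$ be the $D_y$-submodule generated by the unknowns, and put $Q_n=\sum_{i\le n}\p_x^iQ_0$. These are finite-dimensional $D_y$-modules. Choose $n$ so that $\dim Q_{i}/Q_{i-1}=\mu$ for all $i\ge n$, and consider
	\[
		\Ind Q_{n-1}\to\Ind Q_n,\qquad 1\otimes g\mapsto\p_x\otimes g-1\otimes\p_xg .
	\]
	In the cokernel, the elements of order at most $i$ span a space of dimension at most $\dim Q_n+i\mu=\dim Q_{n+i}$, and this space maps onto $Q_{n+i}$. So the cokernel is $\Qcal$.

	The general solution of $\Ind Q_n$ is linear in $\dim Q_n$ arbitrary functions $F_l(x)$. It is a solution of $\Qcal$ when the $F_l$ satisfy $\dim Q_{n-1}$ linear ordinary differential equations. Since there are fewer equations than unknowns, elimination gives a nonzero solution $F_l=M_lF$, where the $M_l$ are differential operators in $x$ and $F$ is arbitrary.
\end{proof}

\begin{theorem}\label{DivisorThm}
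	Given a system $\Mcal$, one can compute an ordinary quotient $\Qcal$ that has the same Euler solutions as $\Mcal$ and has the largest $\mu$ among all ordinary quotients of $\Mcal$.
\end{theorem}
\begin{proof}
	Put $\Mcal_0=\Mcal$. If Theorem~\ref{EulerThm} produces a nonzero map $\Mcal_i\to\Ind N$, let $\Mcal_{i+1}$ be its kernel. A nonzero submodule of $\Ind N$ has infinite dimension over $K$, so $\mu(\Mcal_{i+1})<\mu(\Mcal_i)$. Thus, we reach a submodule $\Mcal_j$ without nonzero Euler solutions.

	The quotient $\Qcal=\Mcal/\Mcal_j$ is an iterated extension of ordinary systems, so it is ordinary. Every Euler solution of $\Mcal$ vanishes on $\Mcal_j$, so it is a solution of $\Qcal$. If $\Qcal'$ is another ordinary quotient, then the image of $\Mcal_j$ in $\Qcal'$ is ordinary and has no nonzero Euler solution. By Lemma~\ref{OrdLemma}, this image has $\mu=0$. Hence $\mu(\Qcal')\le\mu(\Qcal)$.
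\end{proof}

\section{Families of equations}

The bound in Theorem A depends on the values of the constants in the equation. If these are left as parameters, decidability is lost.

\begin{prop}\label{FamilyProp}
	There is no algorithm that decides, for an equation \eqref{LapEqn} with coefficients in $\QQ(x,y)[m_1,\ldots,m_l]$, whether the cascade terminates for some $(m_1,\ldots,m_l)\in\CC^l$.
\end{prop}
\begin{proof}
	Given a polynomial $P$ with integer coefficients, put $m_{l+1}=-m_{l+2}=P(m_1,\ldots,m_l)$ and
	\[
		f(u)=\prod_{i=1}^{l+2}(u-i)^{m_i},\qquad \Theta=f(y-x).
	\]
	The equation $z_{xy}-(\Theta_y/\Theta)z_x=0$ has $h=-(\ln\Theta)_{xy}$ and $k=0$. Put $\Theta_0=1$ and $\Theta_j=\det(\p_x^i\p_y^{i'}\Theta)_{0\le i,i'<j}$. As in \cite{Dar}, Sylvester's identity shows that
	\[
		h_j=-(\ln\Theta_{j+1})_{xy}=-\Theta_j\Theta_{j+2}/\Theta_{j+1}^2 .
	\]
	Up to sign, $\Theta_j$ is the Wronskian of $f,f',\ldots,f^{(j-1)}$. So the cascade terminates if and only if $f$ satisfies a linear equation with constant coefficients. Such a function is entire, so this happens if and only if all the $m_i$ are non-negative integers. Equivalently, $(m_1,\ldots,m_l)$ is a solution of $P=0$ in non-negative integers. The existence of such a solution is undecidable \cite{Mat93}.
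\end{proof}

\appendix

\section{Proof of Lemma~\ref{KernelLemma}}\label{Apdx}

Every linear endomorphism of $\kk[\zeta]$ has a unique expansion $\sum_{j\ge0}f_j(\zeta)s^j$. The polynomial $f_j$ is determined by the images of $1,\zeta,\ldots,\zeta^j$, and $\ad s$ acts by differentiating each $f_j$. Suppose that $(\ad s)^{r+1}$ annihilates the entries of $E$. Then these entries have degree at most $r$ in $\zeta$, and their coefficients are computable. In particular, they lie in the ring
\[
	R=\kk[[s]][\zeta],\qquad [s,\zeta]=1 .
\]
This is the ring of differential operators over $\kk[[s]]$. It is a left and right Noetherian domain, so it has a skew field of fractions. It acts faithfully on $\kk[\zeta]$.

Give $\zeta^is^j$ the weight $i-j$. By a \emph{certificate} we mean a matrix $B$ with finitely many nonzero entries, all polynomial in $\zeta$ and $s$, such that
\begin{equation}\label{Cert}
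	BE=b(\zeta s)\,I+\mbox{terms of negative weight}
\end{equation}
for some nonzero polynomial $b$ over $\kk$. The terms of $BE$ of non-negative weight involve only finitely many coefficients of $E$, so one can test whether a given $B$ is a certificate. If \eqref{Cert} holds and $f\in\ker E$ has degree $n$, then the coefficient of $\zeta^n$ in $BEf$ shows that $b(n)=0$. Thus, a certificate bounds the degrees in $\ker E$, and the kernel can then be computed.

We claim that a certificate exists when $\ker E=0$. Suppose first that $E$ did not have full column rank over the skew field of fractions of $R$. Clearing denominators on the right would give a nonzero column $U$ over $R$ with $EU=0$. Applying $U$ to a suitable polynomial would then give a nonzero element of $\ker E$.

So $E$ has full column rank. Clearing denominators on the left, we obtain a matrix $B$ over $R$, with finitely many nonzero entries, such that $BE=\rho I$ for some nonzero $\rho\in R$. Multiplying on the left by a power of $s$ or of $\zeta$, we can arrange that the highest weight in $\rho$ is zero. The part of $\rho$ of weight zero is then a nonzero polynomial in $\zeta s$. Finally, delete from $B$ all terms of weight less than $-r$. This leaves a polynomial matrix and changes $BE$ only by terms of negative weight, which proves the claim.

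The algorithm runs two searches in parallel. The first computes the kernel of $E$ in degree at most $n$, for $n=0,1,2,\ldots$, and stops when it finds a nonzero element. The second enumerates the countably many polynomial matrices $B$ and stops when it finds a certificate. If $\ker E\ne0$, the first search stops; if $\ker E=0$, the second one does. \qed

\begin{thebibliography}{vdPS03}

\bibitem[AFV09]{AFV09}
I.~M. Anderson, M.~E. Fels and P.~J. Vassiliou, \emph{Superposition formulas for exterior differential systems}, Adv. Math. \textbf{221} (2009), 1910--1963.

\bibitem[AK97]{AK97}
I.~M. Anderson and N.~Kamran, \emph{The variational bicomplex for hyperbolic second-order scalar partial differential equations in the plane}, Duke Math. J. \textbf{87} (1997), 265--319.

\bibitem[BGG03]{BGG}
R.~Bryant, P.~Griffiths and D.~Grossman, \emph{Exterior Differential Systems and Euler--Lagrange Partial Differential Equations}, University of Chicago Press, 2003.

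\bibitem[Dar89]{Dar}
G.~Darboux, \emph{Le\c cons sur la th\'eorie g\'en\'erale des surfaces}, vol.~II, Gauthier-Villars, 1889.

\bibitem[GS07]{GS07}
D.~Grigoriev and F.~Schwarz, \emph{Loewy and primary decompositions of $D$-modules}, Adv. Appl. Math. \textbf{38} (2007), 526--541.

\bibitem[Hu25]{Hu25}
Y.~Hu, \emph{Hyperbolic Monge--Amp\`ere systems with $S_1=0$}, arXiv preprint, 2025.

\bibitem[JA97]{JA97}
M.~Jur\'a\v s and I.~M. Anderson, \emph{Generalized Laplace invariants and the method of Darboux}, Duke Math. J. \textbf{89} (1997), 351--375.

\bibitem[LeR99]{LeR99}
J.~Le Roux, \emph{Extension de la m\'ethode de Laplace aux \'equations lin\'eaires aux d\'eriv\'ees partielles d'ordre sup\'erieur au second}, Bull. Soc. Math. France \textbf{27} (1899), 237--262.

\bibitem[Mat93]{Mat93}
Yu.~V. Matiyasevich, \emph{Hilbert's Tenth Problem}, MIT Press, 1993.

\bibitem[NV97]{NV97}
S.~P. Novikov and A.~P. Veselov, \emph{Exactly solvable two-dimensional Schr\"odinger operators and Laplace transformations}, Amer. Math. Soc. Transl. (2) \textbf{179} (1997), 109--132.

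\bibitem[OTT01]{OTT01}
T.~Oaku, N.~Takayama and H.~Tsai, \emph{Polynomial and rational solutions of holonomic systems}, J. Pure Appl. Algebra \textbf{164} (2001), 199--220.

\bibitem[Sch12]{Sch12}
F.~Schwarz, \emph{Loewy Decomposition of Linear Differential Equations}, Springer, 2012.

\bibitem[Sta23]{Sta23}
S.~Ya. Startsev, \emph{On B\"acklund transformations preserving the Darboux integrability of hyperbolic equations}, Lobachevskii J. Math. \textbf{44} (2023), 1929--1937; arXiv:2609.06217.

\bibitem[SZ95]{SZ95}
V.~V. Sokolov and A.~V. Zhiber, \emph{On the Darboux integrable hyperbolic equations}, Phys. Lett. A \textbf{208} (1995), 303--308.

\bibitem[Tsa05]{Tsa05}
S.~P. Tsarev, \emph{Generalized Laplace transformations and integration of hyperbolic systems of linear partial differential equations}, Proceedings of ISSAC 2005, ACM, 325--331.

\bibitem[Tsa09]{Tsa09}
S.~P. Tsarev, \emph{Factorization of linear differential operators and systems}, in Algebraic Theory of Differential Equations, London Math. Soc. Lecture Note Ser. 357, Cambridge University Press, 2009.

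\bibitem[vdPS03]{vdPS}
M.~van der Put and M.~F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.

\bibitem[ZS01]{ZS01}
A.~V. Zhiber and V.~V. Sokolov, \emph{Exactly integrable hyperbolic equations of Liouville type}, Russian Math. Surveys \textbf{56} (2001), 61--101.

\end{thebibliography}

\end{document}
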